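\documentclass[prd,12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\irm}{{\rm i}}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\pa}{\partial}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\SLC}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\half}{\tfrac12}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Finite transformations and self--adjoint generators of $\SLC$ \\
in elliptic, hyperbolic and parabolic SU(1,1) bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the matrix elements of finite $\SLC$ transformations between SU(1,1) basis
states of the unitary principal series. One formula, with at most four terms built from
a single double hypergeometric function, covers both series of SU(1,1) and the bases
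diagonal in $J^3$, $K^1$ and $J^3+K^1$. Combined with the known representation
functions of SU(1,1), it determines the action of every group element. We also find the
exact domains of self--adjointness of the generators orthogonal to su(1,1). Their known
three--term formulas do not determine them, since these never connect the two halves of
the SU(1,1) decomposition. The domain consists of wave functions of Hardy class in a
strip, up to prescribed poles, and the two halves are coupled by an equality of residues.
\end{abstract}

\maketitle

\section{Introduction}

Lorentzian spin foam amplitudes are integrals of products of $\SLC$ representation
matrices \cite{EPRL}. When all tetrahedra are spacelike, the matrices are taken in an
SU(2) basis. There the matrix elements of a finite boost are known in closed form
\cite{Ruhl}, and much of the analysis of amplitudes rests on these expressions
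\cite{Speziale,BCG}. Timelike tetrahedra and triangles call for SU(1,1) bases instead
\cite{CHmodel}.

The infinitesimal problem in such bases was studied by Mukunda \cite{Mukunda} for
integer spin and diagonal $J^3$. Conrady and Hnybida \cite{CH} extended his result to
all spins and to diagonal $K^1$. They showed that a generator, applied as a differential
operator to a state function of spin $j$, returns a combination of the functions of spin
$j+1$, $j$ and $j-1$.

This leaves two questions. First, in the continuous series the functions of spin
$j\pm1$ are not part of the basis, so one has to say on which wave packets the formula
holds. Second, the representation space is a sum of two SU(1,1)--invariant sectors
$\tau=\pm1$, and the formula is diagonal in $\tau$. An irreducible representation must
mix the sectors. Hence the finite transformations cannot be found by iterating the
formula.

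There is earlier work on both questions. Sciarrino and Toller \cite{ST} and Delbourgo,
Koller and Mahanta \cite{DKM} used induced representations to study finite matrix
elements and the overlaps between SU(2) and SU(1,1) states (see the account in
\cite{CH}). Mukunda \cite{Mukunda} found that discrete states of integer spin $j\le-2$
lie in the domain of the generators, while those with $j=-1$ do not and are tied to the
continuous series by analytic continuation. For other pairs of groups, generators acting
by imaginary shifts were obtained by Neretin \cite{Ner02,Ner20} and Molchanov
\cite{Molchanov}. Neretin proved essential self--adjointness for several model operators
of this kind and discussed analogs of boundary conditions \cite{Ner11}. In his survey
\cite{Ner18}, where the example is the Fourier transform on GL$(2,\mathbb R)$, the
domains of self--adjointness of the generators are listed as an open question.

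In this paper we answer both questions for $\SLC\supset\mathrm{SU}(1,1)$, for all
representations considered in \cite{CH} and for the three bases of table \ref{cases}.
The parabolic basis, which is not treated in \cite{CH}, is needed to reach all group
elements. Theorem \ref{thmdomain} gives necessary and sufficient conditions for a wave
function to lie in the domain of a generator, together with the complete action.
Theorem \ref{thmfinite} gives the finite matrix elements. To our knowledge both are new.
The three--term formula of \cite{Mukunda,CH} enters the proofs. We rederive it in a few
lines with the factorization method of Infeld and Hull \cite{IH}, because we need it in
a different normalization and in all three bases.

\begin{table}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c|c|c|c|c}
basis & $M$ & $G=\irm M$ & eigenvalue $\mu$ of $M$ & $\;c\;$ & $S(x)$ & $L$\\ \hline
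elliptic & $J^3$ & $K^3$ & $m\in k+\mathbb Z$ & $1$ & $\sinh x$ & $\infty$\\
hyperbolic & $K^1$ & $-J^1$ & $\lambda\in\mathbb R$ & $\irm$ & $\sin x$ & $\pi$\\
parabolic & $J^3+K^1$ & $K^3-J^1$ & $p\in\mathbb R\setminus\{0\}$ & $0$ & $x$ & $\infty$
\end{tabular}
\caption{\label{cases} The three bases. $M$ is the diagonal generator of SU(1,1), and
$G$ is the generator outside su(1,1) whose action we compute. In each case
$M^2=c^2/4$ and $S(x)=\sinh(cx)/c$.}
\end{table}

Section \ref{rep} reduces the problem to one variable, and section \ref{basis} defines
the states. The results are stated in section \ref{results} and proved in section
\ref{derivation}. Section \ref{summary} contains a short discussion. Three computations
are placed in the appendix.

\section{Representation theory of $\SLC$ and SU(1,1)}
\label{rep}

We follow the conventions of \cite{CH} and abbreviate the labels $(\rho,n)$ used there
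by $\nu=\rho/2\in\mathbb R$ and $k=n/2\in\{0,\half,1,\dots\}$. The representation is
$D(g)F(z)=F(zg)$, where $z=(z_1,z_2)$ is a row vector and
\be
F(\alpha z)=|\alpha|^{2\irm\nu-2}(\alpha/|\alpha|)^{2k}F(z)\,,\qquad
\|F\|^2=\int|F(z_1,1)|^2\,\d^2z_1\,.
\ee
The generators are $J^i=\sigma_i/2$ and $K^i=\irm\sigma_i/2$. The subgroup SU(1,1)
preserves $\Delta(z)=|z_1|^2-|z_2|^2$, and its Casimir is
$Q=(J^3)^2-(K^1)^2-(K^2)^2$. The orthogonal complement of su(1,1) is the Minkowski space
spanned by $K^3,J^1,J^2$. Each of its elements is SU(1,1)--conjugate to a real multiple
of one of the generators $G$ in table \ref{cases}.

Fix a row of the table. Let $z_0=(1,-\irm)/\sqrt2$ in the first two rows and
$z_0=(1,-\irm)/2$ in the third, and put
\be
\psi(x,\varphi)=\half F\big(z_0\,\e^{(x+\irm\varphi)M}\big)\,.
\label{section}
\ee
By appendix \ref{param}, the norm becomes $\int|\psi|^2\d x\,\d\varphi$, and
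$\Delta=S(x)$ on this section. Since $M=-\irm\pa_\varphi$ commutes with $G$ and $Q$, we
work with one Fourier mode $\e^{\irm\mu\varphi}\psi(x)$ at a time. Then $\psi$ lies in
$L^2(\mathbb R)$, except in the hyperbolic case, where
$\psi(x+2\pi)=(-1)^{2k}\psi(x)$ and integrals extend over one period. We have
\be
\e^{\irm\beta G}\psi(x)=\psi(x-\beta)\,,\qquad G=\irm\pa_x\,,
\ee
so the domain of $G$ is the Sobolev space of $\psi\in L^2$ with $\pa_x\psi\in L^2$.

Write $T=S'/S$, so that $T'=-1/S^2=c^2-T^2$. In terms of $f=|S|^{1-\irm\nu}\psi$ the
Casimir is (appendix \ref{param})
\be
Qf=S^2\big[\pa_x^2-(\mu-kT)^2\big]f+k^2f\,.
\label{casimir}
\ee
On each sector $\tau=\sgn S$, the operator $k^2-Q$ is a Fourier mode of the magnetic
Laplacian of the hyperbolic plane. Its quadratic form is
\be
\langle\psi|(k^2-Q)\psi\rangle=\int\big(|\pa_xf|^2+(\mu-kT)^2|f|^2\big)\d x\,.
\label{form}
\ee

\section{Basis states}
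\label{basis}

\subsection{SU(1,1) decomposition}

An \emph{end} $a=(\sigma,\eta)$ is one side of a zero of $S$, with the local coordinate
$y$ given by
\be
x=\sigma\pi+\eta y\,,\qquad \eta=\pm1\,,\quad 0<y<L\,.
\ee
Here $\sigma=0,1$ in the hyperbolic case and $\sigma=0$ otherwise. The end belongs to
the sector $\tau=(-1)^\sigma\eta$. With $S$ and $T$ evaluated at $y$, the equation
$Qv=j(j+1)v$ reads
\be
\pa_y^2v=\Big[\frac{j(j+1)}{S^2}-2\eta k\mu\,T+\mu^2+c^2k^2\Big]v\,.
\label{ode}
\ee
Let $w^\eta_j(y)=y^{j+1}(1+O(y))$ be its Frobenius solution. We drop the superscript
when the end is clear. For generic $j$, let $v^a_j$ be the solution that vanishes
outside the sector of $a$, is bounded as $y\to\infty$ if $L=\infty$, and has the form
\be
v^a_j=\delta_{ab}\,w_{-j-1}+R_{ab}(j)\,w_j\qquad\text{at each end }b\,.
\label{vdef}
\ee
This defines the matrix $R(j)$. Both $v^a_j$ and $R$ are meromorphic in $j$, and
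comparing the coefficients of $w_j$ gives
\be
v^a_j=\sum_bR_{ab}(j)\,v^b_{-j-1}\,.
\label{funceq}
\ee

The continuous series has $j=-\half+\irm s$ with $s>0$. We label the discrete series by
$l=k-1,k-2,\ldots\ge0$, which is $-j-1$ in the notation of \cite{CH}. Let $u^\tau_l$ be
the real eigenfunction with eigenvalue $l(l+1)$ in the sector $\tau$, normalized in
$L^2(\d x/S^2)$. Define $N_{la}$ by $u_l^\tau=N_{la}w_l$ at an end $a$ of this sector,
and put $N_{la}=0$ if there is no such eigenfunction. The basis states and the
components of a vector $\psi$ are
\be
\begin{aligned}
\Psi^a_j&=|S|^{\irm\nu-1}v^a_j\,, &\qquad
\Phi_a(j)&=\langle\Psi^a_{\bar\jmath}|\psi\rangle=\int|S|^{-\irm\nu-1}v^a_j\,\psi\,\d x\,,\\
\Omega^\tau_l&=|S|^{\irm\nu-1}u^\tau_l\,, &
\chi^\tau_l&=\langle\Omega^\tau_l|\psi\rangle\,.
\end{aligned}
\label{states}
\ee
In formulas that refer to an end $a$, $\chi_l$ means the component in the sector of $a$.

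For $\re j>-\half$ the kernel of $(j(j+1)-Q)^{-1}$ in that sector is
$w_j(y_<)v^a_j(y_>)/(2j+1)$. By \eq{funceq} and the symmetry of $R$, its jump across the
continuous spectrum is $\sum_bv^b_{\bar\jmath}(y)v^b_j(y')/(2j+1)$. The
Weyl--Titchmarsh--Kodaira theorem \cite{DS} therefore says that
$\psi\mapsto(\Phi,\chi)$ is unitary, with
\be
\|\psi\|^2=\sum_a\int_0^\infty\frac{\d s}{2\pi}\,|\Phi_a(-\half+\irm s)|^2
+\sum_{\tau,l}|\chi^\tau_l|^2\,.
\label{plancherel}
\ee
This is the usual SU(1,1) decomposition \cite{Ruhl}, normalized so that the measure is
constant. The poles of the resolvent give
\be
\Res_{j=l}v^a_j=N_{la}u^\tau_l\,.
\label{residue}
\ee
In accordance with \eq{funceq}, we extend $\Phi$ to $s<0$, and later to
$\re j<-\half$, by
\be
\Phi_a(j)=\sum_bR_{ab}(j)\,\Phi_b(-j-1)\,.
\label{extend}
\ee

\subsection{Explicit expressions}
\label{explicit}

The following formulas are derived in appendix \ref{coefficients}. With
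$E(y)=\e^{-cy}S(y)$,
\begin{align}
w^+_j(y)&=\e^{-(\mu-ck)y}\sum_{r\ge0}\alpha_r(j;k,c)\,E(y)^{j+1+r}\,,\label{frobenius}\\
\alpha_r(j;k,c)&=\frac{2^r(j+1-k)_r}{r!\,(2j+2)_r}\prod_{i=1}^r\big[\mu+c(j+i)\big]\,.
\label{alpha}
\end{align}
The function $w^-_j$ results from $k\to-k$. Neither function depends on the sign of $c$.

In the elliptic and parabolic cases $R_{ab}=\delta_{ab}\,\gamma(j)/\gamma(-j-1)$, where,
respectively,
\be
\gamma(j)=\frac{2^j\,\Gamma(j+1+\epsilon m)\Gamma(j+1-\epsilon\eta k)}{\Gamma(2j+1)}\,,
\qquad
\gamma(j)=\frac{|2p|^j\,\Gamma(j+1-\epsilon\eta k)}{\Gamma(2j+1)}\,.
\label{gamma}
\ee
The sign $\epsilon$ is chosen so that $\epsilon(m-\eta k)\ge0$ or $\epsilon p>0$. In the
hyperbolic case, let $b$ be the other end of the sector of $a$. Then
\begin{gather}
R_{ab}=\tau^{2k}\,t(j)\,,\qquad
R_{aa}=-\frac{\e^{\pi\eta\lambda}+(-1)^{2k}\e^{-\pi\eta\lambda}}{2\cos\pi(j-k)}\,t(j)\,,
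\label{Rhyp}\\
t(j)=\frac{2^{2j}\,\Gamma(j+1+\irm\lambda)\Gamma(j+1-\irm\lambda)\Gamma(j+1+k)\Gamma(j+1-k)}
{\pi\,\Gamma(2j+1)\Gamma(2j+2)}\,.\nonumber
\end{gather}
In all cases $R$ is symmetric, and it is unitary on the line $\re j=-\half$.

The state $\Omega^\tau_l$ exists for $\tau m\ge l+1$, for all $\lambda$, and for
$\tau p>0$. In these three cases
\be
N_{la}^2=\frac{2^{2l+1}(k+l)!}{(k-l-1)!\,(2l)!\,(2l+1)!}\times
\left\{\frac{(|m|+l)!}{(|m|-l-1)!}\,,\;\;
\frac{\e^{\pi\eta\lambda}|\Gamma(l+1+\irm\lambda)|^2}{2\pi}\,,\;\;|p|^{2l+1}\right\}.
\label{N}
\ee
We take $N_{la}>0$ for $\sigma=0$. For $\sigma=1$ its sign is then
$(-1)^{k-l-1}\tau^{2k}$.

\section{Matrix elements of generators and finite transformations}
\label{results}

\subsection{Generators}

Define
\be
P_j=\frac{(j^2-k^2)(\mu^2-c^2j^2)}{j^2(4j^2-1)}\,.
\ee
Away from the zeros of $S$, the state functions satisfy
\be
\irm\pa_x\Psi^a_j=-\eta\big[\nu+\irm(j+1)\big]\Psi^a_{j+1}
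-\frac{\nu k\mu}{j(j+1)}\Psi^a_j+\eta(\nu-\irm j)P_j\Psi^a_{j-1}\,.
\label{threeterm}
\ee
For $c=1$ and $c=\irm$ this is the result of \cite{CH}, written for our choice of
states. The corresponding expression for wave functions is
\be
(\hat G\Phi)_a(j)=-\eta\big[\nu-\irm(j+1)\big]\Phi_a(j+1)
-\frac{\nu k\mu}{j(j+1)}\Phi_a(j)+\eta(\nu+\irm j)P_j\Phi_a(j-1)\,.
\label{Ghat}
\ee
Let $H^2$ be the Hardy space of the strip $-\half<\re j<\half$. It consists of the
holomorphic functions whose $L^2$ norms on vertical lines are uniformly bounded. Such
functions have $L^2$ boundary values on both edges.

\begin{theorem}
\label{thmdomain}
A vector $\psi$ with components $(\Phi,\chi)$ lies in the domain of the self--adjoint
operator $G$ if and only if the following conditions hold.
\begin{itemize}
\item[(A)] For each end $a$ there is a number $B_a$ such that
\be
\Phi_a(j)+\frac{B_a}{j+\irm\nu}-\sum_l\frac{N_{la}\chi_l}{j-l}\,,\qquad\re j=-\half\,,
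\label{hardy}
\ee
is the boundary value of a function in $H^2$.
\item[(B)] The functions $(\hat G\Phi)_a(-\half+\irm s)$, defined through (A) and
\eq{extend}, are square integrable over $s>0$.
\item[(C)] $B_{\sigma+}=B_{\sigma-}$ for each $\sigma$.
\end{itemize}
The continuous components of $G\psi$ are then $\hat G\Phi$. Its discrete components
$\chi'_l$ are given by
\be
N_{la}\chi'_l=-\eta\big[\nu-\irm(l+1)\big]N_{l+1,a}\,\chi_{l+1}+X_l\,,
\label{discrete}
\ee
where
\begin{align*}
X_l&=-\frac{\nu k\mu}{l(l+1)}N_{la}\chi_l+\eta(\nu+\irm l)P_lN_{l-1,a}\,\chi_{l-1}
&&(l\ge1)\,,\\
X_{1/2}&=-\tfrac43\nu k\mu\,N_{1/2,a}\,\chi_{1/2}
+\eta\big(\nu+\tfrac\irm2\big)\big(\tfrac14-k^2\big)\big(\mu^2-\tfrac{c^2}4\big)\Phi_a(-\half)\,,\\
X_0&=\Res_{j=0}\Big[-\frac{\nu k\mu}{j(j+1)}\Phi_a(j)+\eta(\nu+\irm j)P_j\Phi_a(j-1)\Big]
&&(\nu\neq0)\,,\\
X_0&=\irm N_{0a}\Big[k\mu\,\chi_0-\sum_b\eta_bN_{0b}B_b\Big]&&(\nu=0)\,.
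\end{align*}
The last sum runs over the ends of the sector of $a$.
\end{theorem}

A vector of the full representation space lies in the domain when almost all of its
modes $\psi_\mu$ satisfy (A)--(C) and $\|G\psi_\mu\|^2$ is summable or integrable in
$\mu$.

The proof shows that $B_a$ is the boundary value of $\psi$ at the end $a$. The ends
$(\sigma,+)$ and $(\sigma,-)$ lie in opposite sectors, and (C) is the only place where
the sectors meet. Without (C), the operator $\irm\pa_x$ has the boundary form
$-\irm\sum_a\eta_a|B_a|^2$. Any unitary relation between $(B_{\sigma+})$ and
$(B_{\sigma-})$ makes it self--adjoint. Thus eq.\ \eq{threeterm} is shared by a U(1)
family of self--adjoint operators, or a U(2) family in the hyperbolic case, and (C)
selects the generator among them.

Setting $\Phi=0$, we also see that $\Omega^\tau_l$ lies in the domain exactly when
$l\ge1$. The excluded values $l=0,\half$ are the exceptional spins $j=-1,-\frac32$ of
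\cite{CH}. For integer spin and diagonal $J^3$ this agrees with \cite{Mukunda}.

\subsection{Finite transformations}

Let $g_0\in\SLC$ be defined by $z_0g_0=\irm z_0$ and $z_0Mg_0=-\irm z_0M$. It acts by
$\psi(x,\varphi)\mapsto\irm^{2k}\psi(-x,-\varphi)$, and so permutes the basis states up
to phases, with $(\eta,\mu)\to(-\eta,-\mu)$. We show in appendix \ref{param} that every
element of $\SLC$ can be written as
\be
g=h_1\,\e^{\irm\beta G}\,h_2\quad\text{or}\quad g=h_1\,\e^{\irm\beta G}\,h_2\,g_0\,,
\qquad h_1,h_2\in\mathrm{SU}(1,1)\,,\quad|\beta|<L\,,
\label{cosets}
\ee
for one of the three rows of table \ref{cases}. The matrix elements of SU(1,1) between
any two of the three bases are known \cite{BW}. It remains to find those of
$\e^{\irm\beta G}$, and by unitarity we may take $\beta>0$.

They are built from the function
\be
I_{J'J}(\beta)=\int_0^\beta S(x)^{-1-\irm\nu}\,w^+_{J'}(x)\;
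S(\beta-x)^{-1+\irm\nu}\,w^-_J(\beta-x)\,\d x\,.
\label{Iint}
\ee
Appendix \ref{series} evaluates it as
\begin{multline}
I_{J'J}(\beta)=\e^{-\mu\beta+c(k+\irm\nu+J-J')\beta}
\sum_{r',r\ge0}\frac{\Gamma(J'+1-\irm\nu+r')\,\Gamma(J+1+\irm\nu+r)}{\Gamma(J'+J+2+r'+r)}\\
\times\alpha_{r'}(J';k,c)\,\alpha_r(J;-k,-c)\;\e^{c(r-r')\beta}\,S(\beta)^{J'+J+1+r'+r}\,.
\label{Iseries}
\end{multline}
For $c\ne0$ this is a Kamp\'e de F\'eriet series in the arguments $1-\e^{\mp2c\beta}$.
It converges for $\beta<\half\ln2$ if $c=1$ and for $\beta<\pi/6$ if $c=\irm$, and
\eq{Iint} continues it analytically to $0<\beta<L$. For $c=0$ it converges for all
$\beta>0$.

To each state we attach exponents $J$ and amplitudes $A_b(J)$, such that
$|S|^{1-\irm\nu}\Psi=\sum_JA_b(J)w_J$ at the end $b$:
\be
\Psi^a_j:\quad A_b(-j-1)=\delta_{ab}\,,\quad A_b(j)=R_{ab}(j)\,;\qquad\quad
\Omega^\tau_l:\quad A_b(l)=N_{lb}\,.
\ee
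The amplitudes vanish at the ends of the other sector. To the bras
$\langle\Psi^{a'}_{\bar\jmath'}|$ and $\langle\Omega^{\tau'}_{l'}|$ we attach the
exponents $J'$ and amplitudes $A'_b(J')$ of $\Psi^{a'}_{j'}$ and $\Omega^{\tau'}_{l'}$.
Here $j'=-\half+\irm s'$, and $s'\neq0$ may have either sign.

\begin{theorem}
\label{thmfinite}
Let $0<\beta<L$. Suppose that at least one of the basis states $\Psi',\Psi$ belongs to
the continuous series, and that $s'\neq\pm s$ if both do. Then
\be
\langle\Psi'|\,\e^{\irm\beta G}\,|\Psi\rangle=\sum_{J',J}Z_{J'J}\,I_{J'J}(\beta)\,,
\label{main}
\ee
where, with $A'$ evaluated at $J'$ and $A$ at $J$,
\be
Z_{J'J}=\sum_\sigma\left[A'_{\sigma+}A_{\sigma-}
-\frac{A'_{\sigma+}A_{\sigma+}\sin\pi(J'-\irm\nu)+A'_{\sigma-}A_{\sigma-}\sin\pi(J+\irm\nu)}
{\sin\pi(J'+J)}\right].
\label{Z}
\ee
At $s'=\pm s$ the matrix element is the limit of \eq{main}, and there is no delta
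function term. For two discrete states and $\nu\ne0$, with $a'$ in the sector $\tau'$,
\be
N_{l'a'}\,\langle\Omega^{\tau'}_{l'}|\,\e^{\irm\beta G}\,|\Omega^\tau_l\rangle
=\Res_{j'=l'}\;\sum_{J'=j',\,-j'-1}Z_{J'l}\,I_{J'l}(\beta)\,,
\label{dd}
\ee
and the value at $\nu=0$ is the limit $\nu\to0$.
\end{theorem}

The first term of \eq{Z} connects opposite sectors, and the second acts within a sector.

\section{Derivation of the results}
\label{derivation}

We will use Hadamard finite parts. If an integrand is, near each end, a finite sum of
terms $y^\kappa\times$(analytic function), its finite part integral is defined by
analytic continuation in the exponents $\kappa$. When no exponent is an integer, the ends
contribute no boundary terms in an integration by parts.

\subsection{Action on state functions}

Let $W_j=jT-\eta k\mu/j$, and denote the bracket in \eq{ode} by $V_j$. From
$T'=-1/S^2=c^2-T^2$ one finds
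\be
V_j=W_j^2-W_j'+(4j^2-1)P_j\,,\qquad V_{j-1}=W_j^2+W_j'+(4j^2-1)P_j\,.
\label{factor}
\ee
This is the factorization of the Kepler problem at constant curvature \cite{IH}. It
shows that $\pa_y-W_{j+1}$ maps solutions of spin $j$ to solutions of spin $j+1$. This
operator preserves boundedness at infinity and changes Frobenius exponents by integers.
It sends the leading term $y^{-j}$ to $-(2j+1)y^{-j-1}$. Hence
\be
(\pa_y-W_{j+1})v^a_j=-(2j+1)v^a_{j+1}\,,\qquad(\pa_y+W_j)v^a_j=-(2j+1)P_j\,v^a_{j-1}\,,
\label{ladder}
\ee
where the second relation follows from the first and \eq{factor}. Now
$\irm\pa_x\Psi^a_j=\irm\eta|S|^{\irm\nu-1}[\pa_y+(\irm\nu-1)T]v^a_j$, and
\be
\pa_y+(\irm\nu-1)T=\frac{j+1-\irm\nu}{2j+1}(\pa_y-W_{j+1})
+\frac{j+\irm\nu}{2j+1}(\pa_y+W_j)+\frac{\irm\nu\eta k\mu}{j(j+1)}\,.
\ee
This proves \eq{threeterm}.

\subsection{Meaning of the Hardy condition}
\label{sechardy}

Choose smooth compactly supported cutoffs $\theta_a(y)$, each living in the sector of
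$a$, equal to $1$ near $a$ and to $0$ near the other ends. Let $\mathcal W$ be the space
of functions
\be
\psi=\psi_0+\sum_aB_a\theta_a\,,\qquad
\|\psi\|_{\mathcal W}=\|\psi_0\|+\|\psi_0/S\|+\sum_a|B_a|<\infty\,.
\ee
We claim that a vector $\psi$ satisfies (A) if and only if $\psi\in\mathcal W$, with the
same numbers $B_a$, and that the $H^2$ norm of \eq{hardy} is at most
${\rm const}\,\|\psi\|_{\mathcal W}$.

Fix an end $a$ and let $\zeta=2/T(y/2)$. Then $\zeta=y+O(y^3)$,
$\d\zeta/\zeta=\d y/S$ and $S=\zeta/(1-c^2\zeta^2/4)$. For $\tilde v=S^{-1/2}v$, eq.\
\eq{ode} becomes
\be
(\zeta\pa_\zeta)^2\tilde v=\big[(j+\half)^2+U\big]\tilde v\,,\qquad
U=\big(\mu^2+c^2k^2-\tfrac{c^2}4\big)S^2-2\eta k\mu SS'=\sum_{i\ge1}U_i\zeta^i\,.
\ee
The series for $U$ converges near $0$ and does not involve $j$. Therefore
\be
w_j=S^{1/2}\zeta^{j+1/2}\sum_{r\ge0}d_r(j)\zeta^r\,,\qquad d_0=1\,,\qquad
r(r+2j+1)\,d_r=\sum_{i=1}^rU_id_{r-i}\,.
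\ee
Pick $0<\delta\le1$ with $\sum_i|U_i|\delta^i\le1$. By induction,
$|d_r(j)|\le\delta^{-r}$ for all $\re j\ge-\half$.

Insert \eq{vdef} into the inverse of the transform \eq{states}. By \eq{extend}, the terms
containing $R$ combine into an integral over $s<0$. Near $a$, the function
$\tilde f=S^{1/2-\irm\nu}\psi$ is thus equal to $\sum_r\zeta^r\tilde f_r$, where
\be
\tilde f_r(\zeta)=\int_{-\infty}^\infty\frac{\d s}{2\pi}\,\Phi_a(j)\,d_r(j)\,\zeta^{\irm s}
+\sum_lN_{la}\chi_l\,d_r(l)\,\zeta^{l+1/2}\,.
\ee
By Plancherel's theorem, the norm of $\tilde f_r$ in $L^2((0,1),\d\zeta/\zeta)$ is at
most ${\rm const}\,\delta^{-r}\|\psi\|$. The expansion, which is immediate for compactly
supported $\Phi$, therefore extends to all $\psi$ on $0<\zeta<\delta/2$. Moreover,
\be
\big\|\zeta^{-1}(\tilde f-\tilde f_0)\big\|_{L^2((0,\delta/2),\,\d\zeta/\zeta)}
\le{\rm const}\,\|\psi\|\,.
\label{tail}
\ee

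The function $(\psi-B_a)/y$ is in $L^2(\d y)$ near $a$ exactly when
$\zeta^{-1}(\tilde f-B_a\zeta^{1/2-\irm\nu})$ is in $L^2(\d\zeta/\zeta)$ near $0$. By
\eq{tail} we may replace $\tilde f$ by $\tilde f_0$ here. The condition then says that
$(1+\zeta^{-1})f_*\in L^2(\mathbb R_+,\d\zeta/\zeta)$, where
\be
f_*(\zeta)=\int_{-\infty}^\infty\frac{\d s}{2\pi}\,\Phi_a(j)\,\zeta^{\irm s}
+1_{\zeta<1}\Big[\sum_lN_{la}\chi_l\,\zeta^{l+1/2}-B_a\zeta^{1/2-\irm\nu}\Big]\,.
\ee
By the Paley--Wiener theorem for a strip \cite{PW}, this holds if and only if the Mellin
transform $\int f_*\zeta^{-j-1/2}\d\zeta/\zeta$ belongs to $H^2$, and the two norms are
equivalent. This Mellin transform is \eq{hardy}, which proves the claim.

\subsection{Domain of the generators}

Let $G_0$ denote $\irm\pa_x$ applied separately in the two open sectors, and let
$\mathcal D$ be the space of $\psi\in L^2$ with $G_0\psi\in L^2$, with the graph norm.
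By Hardy's inequality, $\mathcal D$ embeds continuously in $\mathcal W$, and the $B_a$
are the boundary values of $\psi$. The domain of $G$ is the subspace of $\mathcal D$ on
which (C) holds. So we must show that $\mathcal D$ is characterized by (A) and (B).

Call $\psi$ a test function if $\psi_0$ is smooth with compact support in the open
sectors. Test functions are dense in both $\mathcal W$ and $\mathcal D$.

\emph{Necessity.} For a test function, the finite part of the integral in \eq{states}
continues $\Phi_a$ meromorphically to all $j$. This continuation obeys \eq{extend}. It
agrees with the one in (A), since both have the same boundary values on
$\re j=-\half$. Integrating by parts and using \eq{threeterm} with $\nu\to-\nu$, we get
\be
\int|S|^{-\irm\nu-1}v^a_j\,G_0\psi\,\d x=(\hat G\Phi)_a(j)
\label{intertwine}
\ee
as an identity of meromorphic functions. The coefficients in \eq{Ghat} and the matrix
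$R(j-1)$ are continuous for $s>0$. By section \ref{sechardy}, the map
$\psi\mapsto\hat G\Phi$ is therefore continuous from $\mathcal W$ to
$L^2_{\rm loc}(0,\infty)$. By density, $G_0\psi$ has the continuous components
$\hat G\Phi$ for every $\psi\in\mathcal D$. This gives (B).

\emph{Sufficiency.} Let $Y=(k^2+1-Q)^{-1}$. For $\xi\in L^2$ put
$f=|S|^{1-\irm\nu}Y\xi$. Equation \eq{form} gives $\|Y\xi\|\le\|\xi\|$ and
$\|\pa_xf\|\le\|\xi\|$. For smooth $\psi_0$ with compact support in the open sectors, it
follows that
\be
|\langle\xi|YG_0\psi_0\rangle|=|\langle\pa_xY\xi|\psi_0\rangle|
\le\|\xi\|\,\big(\|\psi_0/S\|+|1-\irm\nu|\,\|T\psi_0\|\big)\,.
\ee
Since $|T|\le1+1/|S|$, we obtain $\|YG_0\psi\|\le{\rm const}\,\|\psi\|_{\mathcal W}$ for
all test functions.

Now let $\psi$ satisfy (A) and (B), and take test functions $\psi_n\to\psi$ in
$\mathcal W$. Then $YG_0\psi_n$ converges in $L^2$ to a vector $\xi$, and
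$(k^2+1-Q)\xi=G_0\psi$ as distributions in the open sectors. The continuous components
of $\xi$ are $\hat G\Phi/(k^2+\frac54+s^2)$. By (B), and because there are only finitely
many discrete states, $\xi$ lies in the domain of $Q$. Hence $G_0\psi\in L^2$.

\emph{Discrete components.} For $l\ge\half$, the function $\Omega_l^\tau$ vanishes at
the ends, so $\chi'_l=-\irm\int\psi\,\pa_x\overline{\Omega^\tau_l}\,\d x$. Take the
residue of \eq{threeterm} at $j=l$, with $\nu\to-\nu$, and use \eq{residue}. This gives
\eq{discrete} for $l\ge1$. For $l=\half$, the function $v^a_{j-1}$ is regular at $j=l$,
while $P_j$ has the residue $(\frac14-k^2)(\mu^2-\frac{c^2}{4})$. This gives $X_{1/2}$.
The integral for $\Phi_a(-\half)$ converges absolutely because $\psi$ is bounded.

For $l=0$ and $\nu\ne0$, take the residue of \eq{intertwine} at $j=0$. The poles created
by the finite part have ${\rm Im}\,j=\pm\nu$, so the residues at $j=0$ and $j=1$ are
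given by \eq{residue}. This proves \eq{discrete} for test functions. It extends to
$\mathcal D$ by continuity, since $X_0$ is a contour integral of values of $\Phi$ inside
the strip.

For $l=\nu=0$, the residue of the first relation in \eq{ladder} gives
$\pa_x\Omega^\tau_0=-k\mu\,\Omega^\tau_0-\eta(N_{1a}/N_{0a})\Omega^\tau_1$. Integration
by parts now produces the boundary term $-\irm\sum_b\eta_bN_{0b}B_b$, and the last
formula for $X_0$ follows. This completes the proof of Theorem \ref{thmdomain}.

\subsection{Finite transformations}

We have to compute
\be
d(\beta)=\int\overline{\Psi'(x)}\,\Psi(x-\beta)\,\d x\,.
\label{dint}
\ee
The states are $O(y^{-1/2})$ at the ends and decay exponentially at infinity, locally
uniformly in $s$. For $0<\beta<L$ the singularities of the two factors are distinct, so
the integral converges absolutely and is continuous in $s$, $s'$ and $\nu$. By Fubini's
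theorem it is the whole kernel of $\e^{\irm\beta G}$ between compactly supported wave
packets. Both sides of \eq{main} are real analytic in $\beta$ on $(0,L)$. To see this,
split the integrals at the singular points and map each piece affinely to a fixed
interval or half--line. It is therefore enough to consider small $\beta$.

\emph{The singular part.} Fix a small $\delta>0$, and remove from \eq{dint} the intervals
of radius $\delta$ around the zeros of $S$. What remains is holomorphic at $\beta=0$,
because the states extend, with the same decay, to a complex strip around the remaining
set.

Consider a removed interval, and shift it to $|x|<\delta$. On both sides of the zero,
$|S|^{\irm\nu-1}w_J$ equals $|x|^{J+\irm\nu}$ times one and the same analytic function of
$x$, since \eq{casimir} is the same equation on both sides. Each pair $(J',J)$ thus
contributes the integrand
\be
|x|^{\kappa'}|x-\beta|^{\kappa}H(x,\beta)\,,\qquad
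\kappa'=J'-\irm\nu\,,\quad\kappa=J+\irm\nu\,,
\ee
with $H$ holomorphic. Its weight is $A'_{\sigma-}A_{\sigma-}$ for $x<0$,
$A'_{\sigma+}A_{\sigma-}$ for $0<x<\beta$, and $A'_{\sigma+}A_{\sigma+}$ for $x>\beta$.
Call the three integrals $I_<$, $I$ and $I_>$. The middle one is $I_{J'J}(\beta)$. The
function
\be
O(\beta)=\oint_{|x|=\delta}x^{\kappa'+\kappa}(1-\beta/x)^\kappa H(x,\beta)\,\d x\,,
\qquad0\le\arg x\le2\pi\,,
\ee
is holomorphic at $\beta=0$. Since $\re\kappa,\re\kappa'>-1$, we can collapse the contour
onto $[0,\delta]$, which gives
\be
O=\big(\e^{2\pi\irm(\kappa'+\kappa)}-1\big)I_>
+\e^{\pi\irm\kappa}\big(\e^{2\pi\irm\kappa'}-1\big)I\,.
\ee
By assumption $\kappa'+\kappa=J'+J$ is not real, so
\be
I_>=-\frac{\sin\pi\kappa'}{\sin\pi(\kappa'+\kappa)}\,I
+\frac{O(\beta)}{\e^{2\pi\irm(\kappa'+\kappa)}-1}\,.
\label{collapse}
\ee
The same argument on the negative axis applies to $I_<$, with $\sin\pi\kappa$ in the
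numerator. Adding up, we find that
\be
\Theta(\beta)=d(\beta)-\sum_{J',J}Z_{J'J}I_{J'J}(\beta)
\ee
extends holomorphically to $\beta=0$.

\emph{The regular part vanishes.} For a non--integer exponent $\varrho$, the loop
integral $\oint x^\varrho\,\d x/(\e^{2\pi\irm\varrho}-1)$ equals the finite part of
$\int_0^\delta x^\varrho\,\d x$. Differentiating the last term of \eq{collapse} under the
integral sign, we conclude that
\be
\Theta^{(n)}(0)=(-1)^n\;{\rm f.p.}\!\int\overline{\Psi'}\;\pa_x^n\Psi\,\d x\,.
\label{taylor}
\ee
Suppose that $\Psi=\Psi^a_j$ is in the continuous series. By \eq{threeterm},
$\pa_x^n\Psi$ is a linear combination of the $\Psi^a_{j+r}$ with $|r|\le n$. Write
$\overline{\Psi'}=|S|^{-\irm\nu-1}u$, where $u$ solves \eq{ode} with spin $j'$ (or
$j'=l'$ for a discrete state). Then
\be
\big[(j+r)(j+r+1)-j'(j'+1)\big]\,\overline{\Psi'}\,\Psi^a_{j+r}
=\pa_x\big(u\,\pa_xv^a_{j+r}-v^a_{j+r}\,\pa_xu\big)\,.
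\ee
The bracket is nonzero because $j\pm j'$ is not real. The Wronskian on the right has
non--real exponents at the ends, and it tends to zero at infinity. Hence the finite part
integral of $\overline{\Psi'}\Psi^a_{j+r}$ vanishes, and so does \eq{taylor}. If only
$\Psi'$ is in the continuous series, we first integrate by parts $n$ times and then argue
in the same way. Thus $\Theta=0$, which proves \eq{main}.

Finally, let $\Psi=\Omega^\tau_l$. Both sides of \eq{main} continue meromorphically in
$j'$ as finite part integrals. For $\nu\neq0$, the poles that the finite part creates on
the left lie off the real axis. The residue at $j'=l'$ is then given by \eq{residue},
which yields \eq{dd}. The limits $s'\to\pm s$ and $\nu\to0$ follow from the continuity of
\eq{dint}. This completes the proof of Theorem \ref{thmfinite}.

\section{Summary and discussion}
\label{summary}

We have passed from the three--term formulas of Mukunda and of Conrady and Hnybida to the
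self--adjoint generators and to the group itself, in all three types of SU(1,1) basis.
Both steps are controlled by the behaviour of states at the circle $|z_1|=|z_2|$ that
separates the sectors. For the generators, this circle appears as the pole at
$j=-\irm\nu$, whose residues must match. For finite transformations it accounts for the
entire answer. Indeed, by \eq{taylor}, the power series obtained by iterating the
three--term formula vanishes term by term between generic states.

Equations \eq{main} and \eq{dd} are the SU(1,1) counterparts of the boost matrix elements
used in spin foam amplitudes, and they apply to links between two timelike tetrahedra.
Like \cite{CH}, we have considered only the principal series of $\SLC$. In the
complementary series the inner product is nonlocal, and the proof of Theorem
\ref{thmdomain} does not carry over as it stands.

\appendix

\section{Parametrizations}
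\label{param}

\emph{Coordinates.} In each row of table \ref{cases} one has
$M\sigma_3=\sigma_3M^\dagger$ and $\e^{2xM}=S'(x)+2S(x)M$. The matrix $2M\sigma_3$ equals
$1$, $\sigma_2$ and $1+\sigma_2$, respectively. Our $z_0$ satisfies
$z_0\sigma_3z_0^\dagger=0$ and $2z_0M\sigma_3z_0^\dagger=1$. Hence, for
$z=\alpha z_0\e^{\omega M}$ with $\omega=x+\irm\varphi$,
\be
\Delta(z)=|\alpha|^2\,z_0\,\e^{2xM}\sigma_3z_0^\dagger=|\alpha|^2S(x)\,.
\ee
The Gram determinant of $z_0$ and $z_0M$ with respect to $\sigma_3$ is $-\frac14$, so
$|\det(z_0,z_0M)|^2=\frac14$. On the section $\alpha=1$, the invariant area element
$|z_2\d z_1-z_1\d z_2|^2$ is therefore $\frac14\d x\,\d\varphi$. The section covers
$\mathbb CP^1$ except for the fixed points of $M$. The identifications come from
$\e^{2\pi\irm J^3}=\e^{2\pi K^1}=-1$, and they give the values of $m$ and the periodicity
stated in section \ref{rep}.

\emph{Casimir.} The function $f=|\Delta|^{1-\irm\nu}F$ is invariant under positive
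rescalings of $z$. On such functions
$Q=-\Delta\,(\pa_1\bar\pa_1-\pa_2\bar\pa_2)$. Inverting the complex Hessian of
$\Delta=|\alpha|^2S$ in the coordinates $(\alpha,\omega)$, and using $S'^2-c^2S^2=1$, we
find
\be
Q=4S^2\pa_\omega\pa_{\bar\omega}+c^2S^2\,\alpha\pa_\alpha\,\bar\alpha\pa_{\bar\alpha}
-2SS'\big(\alpha\pa_\alpha\pa_{\bar\omega}+\bar\alpha\pa_{\bar\alpha}\pa_\omega\big)\,.
\ee
With $\alpha\pa_\alpha=-\bar\alpha\pa_{\bar\alpha}=k$ and $\pa_\varphi=\irm\mu$, this is
$S^2(\pa_x^2-\mu^2-c^2k^2)+2k\mu SS'$, which equals \eq{casimir}.

\emph{Group elements.} The matrix $g_0$ anticommutes with $M$, so
$z_0\e^{\omega M}g_0=\irm z_0\e^{-\omega M}$. This gives its action on $\psi$ and shows
that $g_0\sigma_3g_0^\dagger=-\sigma_3$. The matrix $n=g\sigma_3g^\dagger$ determines $g$
up to right multiplication by SU(1,1). Write $n=n_3\sigma_3+n_\perp$, with $n_\perp$ in
the real span of $1,\sigma_1,\sigma_2$. Then $\det n_\perp=n_3^2-1$. Left multiplication
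of $g$ by SU(1,1) fixes $n_3$ and acts on $n_\perp$ through $\mathrm{SO}_0(1,2)$. After
replacing $g$ by $gg_0^{-1}$ if necessary, we have $n_3\ge0$. For $g=\e^{\irm\beta G}$,
\be
n=S'(\beta)\,\sigma_3-2S(\beta)\,M\sigma_3\,.
\ee
The elliptic row meets every orbit with $n_3>1$, the hyperbolic row every orbit with
$0\le n_3<1$, and the parabolic row every orbit with $n_3=1$. This proves \eq{cosets}.

\section{Connection coefficients and normalization factors}
\label{coefficients}

Take $\eta=+$. The case $\eta=-$ follows by reversing the sign of $k$ or of $\mu$. For
$c\neq0$ put $m=\mu/c$ and $X=1-\e^{-2cy}=2cE$. In the variable $X$, eq.\ \eq{ode} has
the exponents $j+1,-j$ at $0$, $\pm\half(m-k)$ at $1$, and $\pm\half(m+k)$ at $\infty$.
Therefore
\be
w^+_j=E^{j+1}\e^{-(\mu-ck)y}\,{}_2F_1(j+1+m,\,j+1-k;\,2j+2;\,X)\,,
\ee
which is \eq{frobenius}. The case $c=0$ is its confluent limit. Another solution is
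\be
u_+=\frac{X^{j+1}\e^{-(\mu-ck)y}}{\Gamma(m-k+1)}\,{}_2F_1(j+1+m,\,j+1-k;\,m-k+1;\,1-X)\,,
\ee
and we define $u_-$ by $(k,\mu)\to(-k,-\mu)$. Gauss' connection formula \cite{Bateman}
gives
\be
u_\pm=\frac{c^{-j}\,w_{-j-1}}{\gamma_\pm(j)}+\frac{c^{j+1}\,w_j}{\gamma_\pm(-j-1)}\,,\qquad
\gamma_\pm(j)=\frac{2^j\,\Gamma(j+1\pm m)\Gamma(j+1\mp k)}{\Gamma(2j+1)}\,.
\label{gauss}
\ee
For $c=1$ the bounded solution is $u_\epsilon$, so $v_j=\gamma(j)u_\epsilon$. For $c=0$
one has $v_j=\gamma(j)W_{\epsilon k,\,j+1/2}(2|p|y)$, by the connection formula for the
Whittaker function. This proves \eq{gamma}.

For $c=\irm$, the functions $u_\pm$ are holomorphic in ${\rm Im}\,y<0$ and satisfy
$u_\pm(y+\pi)=\e^{\mp\irm\vartheta}u_\pm(y)$, with $\vartheta=\pi(m-k)$. Their expansions
at $y=\pi$ are thus given by \eq{gauss}, multiplied by $\e^{\mp\irm\vartheta}$ and with
$c=\e^{\irm\pi/2}$ replaced by $\e^{-\irm\pi/2}$. The combination with the properties
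\eq{vdef} is
\be
v_j=\frac{\e^{\irm\pi j/2}}{2\irm\sin\vartheta}
\big[\e^{\irm\vartheta}\gamma_+(j)u_+-\e^{-\irm\vartheta}\gamma_-(j)u_-\big]\,.
\ee
With $r_\pm=\gamma_\pm(j)/\gamma_\pm(-j-1)$, its coefficients of $w_j$ at $y=0$ and
$y=\pi$ are
\be
\frac{\e^{\irm\pi j}(\e^{\irm\vartheta}r_+-\e^{-\irm\vartheta}r_-)}{2\sin\vartheta}
\qquad\text{and}\qquad\frac{r_--r_+}{2\sin\vartheta}\,.
\ee
The reflection formula for $\Gamma$ gives
$r_\pm=t(j)\,[\cos\pi(m+k)-\cos(2\pi j\mp\vartheta)]/\sin2\pi j$. Inserting this and
using $2k\in\mathbb Z$, we obtain \eq{Rhyp}; the case $\sin\vartheta=0$ follows by
continuity. The factor $\tau^{2k}$ arises because, for $\tau=-1$, the far end is reached
only after a shift of $x$ by $2\pi$.

The poles of $\gamma$ and $t$ in $\re j>-\half$ give the discrete states listed in
section \ref{explicit}. Let $r=k-l-1$, so that $\Gamma(j+1-k)$ has the residue
$(-1)^r/r!$ at $j=l$. By \eq{residue}, $N_{la}^2$ is the coefficient of $y^{l+1}$ in
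$\Res v^a_j$. For $c=1$ and $m\ge k$, it follows from the Chu--Vandermonde sum
\be
{}_2F_1(l+1+m,-r;m-k+1;1)=\frac{(-1)^r(2l+2)_r}{(m-k+1)_r}\,.
\ee
For $m<k$ one exchanges $m$ and $k$. For $c=0$ one uses
$W_{k,\,l+1/2}(z)\sim(-1)^r(2l+2)_r\,z^{l+1}$ as $z\to0$. For $c=\irm$ we have
$v_j=t(j)w^-_j(\pi-y)$, so the leading coefficients of $u_l$ at $y=0$ and $y=\pi$ have
the product $\Res_{j=l}t$. The terminating series \eq{frobenius} shows that the second is
$(-1)^r\e^{-\pi\lambda}$ times the first. Together these give \eq{N} and the signs stated
there.

\section{Derivation of the double series}
\label{series}

In \eq{Iint}, expand $w^+_{J'}$ by \eq{frobenius}. Expand $w^-_J$ by the same formula
with $(k,c)\to(-k,-c)$, that is, in powers of $\hat E(y)=\e^{cy}S(y)$. The two
exponential prefactors combine to $\e^{-(\mu-ck)\beta}$. Furthermore,
\be
S(x)^{-1-\irm\nu}S(\beta-x)^{-1+\irm\nu}\,\d x
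=\e^{c(1-\irm\nu)\beta}\,E(x)^{-1-\irm\nu}\,\hat E(\beta-x)^{-1+\irm\nu}\,\d E(x)\,,
\ee
because $\d E=\e^{-2cx}\d x$. Substitute $E(x)=uE(\beta)$. Then
$\hat E(\beta-x)=(1-u)\hat E(\beta)$. For small $\beta$ the path of $u$ can be taken to
be $[0,1]$, and both series converge uniformly on it. The term $(r',r)$ is
$\alpha_{r'}(J';k,c)\,\alpha_r(J;-k,-c)$ times
\be
\e^{-\mu\beta+c(k+1-\irm\nu)\beta}\,E(\beta)^{J'+1-\irm\nu+r'}\hat E(\beta)^{J+\irm\nu+r}
\int_0^1u^{J'-\irm\nu+r'}(1-u)^{J+\irm\nu+r}\,\d u\,.
\ee
Euler's beta integral now gives \eq{Iseries}.

\end{document}
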